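\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{{\bf 1}}
\newcommand{\cg}{{\mathfrak c}}
\newcommand{\Ci}{{\mathcal C}^\infty}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\U}{{\rm U}}
\newcommand{\ie}{{\rm i}}

\begin{document}

\title{Non-localizable Poisson brackets on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Poisson bracket; Banach manifold; derivation; bump function;
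finitely additive measure; normal ideal; Banach-Lie algebroid}
\subjclass[2020]{Primary 53D17; Secondary 46G05; 46T05; 46B26; 58B10; 03E05}

\begin{abstract}
We construct a Poisson bracket on the algebra of all smooth functions on a
Banach space, and two smooth functions $h$ and $f$, such that $f=0$ and
$\{h,f\}=1$ on the same ball. This answers in the negative the question
whether every Poisson bracket on a Banach manifold is local, or localizable.
The construction rests on a rigidity theorem: a differentiable function on
$\ell^\infty(\Gamma)$ takes the same value at the origin as at all the unit
coordinate vectors, apart from a set of indices whose cardinality is bounded
independently of $\Gamma$. Our examples include the algebra of bounded
operators and the unitary group of any Hilbert space of sufficiently large
dimension, and we also obtain a non-localizable Banach-Lie algebroid.
\end{abstract}

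\maketitle

\section{Introduction}\label{intro}

A Poisson bracket is defined in purely algebraic terms, as a Lie bracket on
the smooth functions of a manifold which is a derivation in each argument.
In finite dimensions this algebraic object turns into a geometric one in two
steps. One first uses bump functions to show that the bracket is local, so
that it can be restricted to open subsets. One then uses Taylor's formula to
show that it depends only on first derivatives, and is therefore given by a
bivector field.

Poisson geometry on Banach manifolds has been developed systematically since
\cite{OR03}, largely with a view to operator algebras and integrable systems,
and in this setting both steps are in doubt. The second one is known to fail.
Hilbert spaces carry derivations of order two (Section~28 in \cite{KM97}), and
Belti\c t\u a, Goli\'nski and Tumpach \cite{BGT18} used them to build the
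so-called queer Poisson brackets, which have no Poisson tensor. Those
brackets are nevertheless differential operators, and in particular they are
local.

As for the first step, the usual argument is unavailable because many Banach
spaces have no smooth bump functions; see \cite{Ku54}, \cite{BF66}, and
\cite{LW72}. For this reason localizability is imposed as a separate axiom,
both for Poisson brackets and for Lie algebroid brackets; see \cite{CP12},
\cite{BGT18}, \cite{GRT24}, and \cite{GJ25}. It has not been known whether the
axiom is really needed. The problem of finding a non-local Poisson bracket is
recorded as open in the introduction of \cite{BGT18}. The lack of bump
functions is not enough to produce one: we shall see that all Poisson
brackets on $\ell^1$, ${\mathcal C}[0,1]$ and $\ell^\infty$ are local.

\textbf{Description of the results.}
We solve the problem by showing that locality can fail even when the manifold
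is a Banach space and the bracket is invariant under translations. Let $\cg$
be the cardinality of the continuum and let $\Gamma$ be a set of cardinality
$\cg^{+++}$. Denote by $e_\alpha$ and $b_\alpha$ the unit coordinate vectors
of $\ell^\infty(\Gamma)$ and $\ell^2(\Gamma)$. We prove that for a suitable
ultrafilter $\Uc$ on $\Gamma$ the formula
\begin{equation}\label{formula}
(Df)(z)=\lim_{\alpha\to\Uc}f''(z+e_\alpha)(b_\alpha,b_\alpha)
\end{equation}
defines a derivation of the algebra of \emph{all} smooth functions on
$\ell^\infty(\Gamma)\oplus\ell^2(\Gamma)$. The value $(Df)(z)$ is computed at
distance one from $z$, and the exterior product of $D$ with a constant vector
field is a non-local Poisson bracket (Theorem~\ref{main}).

Two ingredients of this construction come from earlier work: singular limits
of second derivatives are used in \cite{KM97}, and the passage from two
commuting derivations to a bracket is the one used in \cite{BGT18}. The new
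feature is the displacement by $e_\alpha$. For \eqref{formula} to define a
derivation, smooth functions must be unable to distinguish $z$ from most of
the points $z+e_\alpha$, and their derivatives must be bounded near most of
these points, although the points form a closed discrete set. Both facts
follow from a rigidity theorem for differentiable functions on large
$\ell^\infty$ spaces (Theorem~\ref{rigid}). Its proof uses one deep external
result, a theorem of Shelah on saturated ideals. No axioms beyond ZFC are
assumed.

The main points of the paper are thus the following:
\begin{enumerate}
\item[-] a sufficient condition for locality, which shows that a
counterexample on a Banach space has to be nonseparable
(Section~\ref{local});
\item[-] a covering lemma for families of finitely additive measures, and the
rigidity theorem derived from it (Sections \ref{free}~and~\ref{functions});
\item[-] a limit operation on vector-valued smooth maps that is linear over
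the smooth functions without being local (Section~\ref{limits});
\item[-] non-localizable Poisson brackets on Banach spaces
(Section~\ref{poisson}), followed by examples involving operator algebras,
unitary groups and Lie algebroids (Section~\ref{examples}).
\end{enumerate}

\section{Derivations, locality, and zero sets}\label{local}

We first fix the terminology and examine what a counterexample must look
like. Banach spaces and manifolds are regarded as real, and smooth means
infinitely differentiable in the sense of Fr\'echet.

\begin{definition}\label{bracket}
A \emph{Poisson bracket} on a Banach manifold $M$ is a Lie bracket
$\{\cdot,\cdot\}$ on $\Ci(M)$ such that $\{h,\cdot\}$ is a derivation of the
algebra $\Ci(M)$ for every $h\in\Ci(M)$. As in \cite{BGT18}, we call it
\emph{localizable} if there are Poisson brackets $\{\cdot,\cdot\}_V$ on all
open sets $V\subseteq M$, compatible with restrictions, such that
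$\{\cdot,\cdot\}_M=\{\cdot,\cdot\}$.

A derivation $D\colon\Ci(M)\to\Ci(M)$ is \emph{local} if $f|_V=0$ implies
$(Df)|_V=0$ for every open set $V$. A Poisson bracket is \emph{local} if all
the derivations $\{h,\cdot\}$ are local.
\qed
\end{definition}

A localizable bracket is local, because $f|_V=0$ gives
$\{h,f\}|_V=\{h|_V,0\}_V=0$. The following is a slight variation of the
classical argument for locality.

\begin{proposition}\label{zero}
Assume that for every $a\in M$ and every open neighborhood $V$ of $a$ there
exists $q\in\Ci(M)$ with $a\in q^{-1}(0)\subseteq V$. Then every derivation of
$\Ci(M)$ is local, and hence so is every Poisson bracket on $M$.
\end{proposition}

\begin{proof}
Let $f|_V=0$ and $a\in V$, and pick $q$ as in the statement. The function $p$
which equals $f/q$ on $\{q\ne0\}$ and $0$ on $V$ is well defined and smooth on
$M$. We have $f=pq$ and $p(a)=q(a)=0$, so $(Df)(a)=0$ for every
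derivation~$D$.
\end{proof}

\begin{example}\label{separable}
Let $M$ be open in a Banach space $E$. Proposition~\ref{zero} applies if $E$
has a smooth bump function. It also applies if there is an injective bounded
linear map $T$ from $E$ into a Hilbert space, since we can take
$q(z)=\Vert T(z-a)\Vert^2$. Such a map exists whenever countably many bounded
functionals separate the points of $E$. This covers all separable spaces and
their duals.
\qed
\end{example}

We are thus led to look for a space on which the zero sets of smooth
functions cannot be confined to small neighborhoods.

\section{Free sets for families of measures}\label{free}

The derivatives of a function on an $\ell^\infty$ space are finitely additive
measures. In this section we find sets that are null for many such measures
at once.

\begin{notation}\label{cardinals}
Throughout the paper we put
$$
\lambda=\cg^{+},\qquad \kappa=\lambda^{+},\qquad
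S=\{\alpha<\kappa\mid{\rm cf}\,\alpha=\omega_1\},
$$
and we identify each ordinal with the set of its predecessors. The cardinals
$\lambda$ and $\kappa$ are regular, $\lambda>\omega_1$, and
$\lambda^{\aleph_0}=\lambda$ by Hausdorff's formula.

A \emph{club} is a closed unbounded subset of $\kappa$, and a set is
\emph{stationary} if it meets every club. The set $S$ is stationary. An
intersection of at most $\lambda$ clubs is a club, and so is the diagonal
intersection $\{\alpha\mid\alpha\in C_\xi\text{ for all }\xi<\alpha\}$ of clubs
$C_\xi$ ($\xi<\kappa$). The \emph{diagonal union} of sets
$A_\xi\subseteq\kappa$ ($\xi<\kappa$) is
$$
\nabla_\xi A_\xi=\{\alpha<\kappa\mid\alpha\in A_\xi\text{ for some }\xi<\alpha\}.
$$
A \emph{normal ideal} on $\kappa$ is a proper ideal $\Ic$ of subsets of
$\kappa$ that contains the bounded sets and is closed under diagonal unions.
It is then closed under unions of fewer than $\kappa$ sets. It is
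\emph{$\kappa^+$-saturated} if there is no family of $\kappa^+$ sets outside
$\Ic$ whose pairwise intersections belong to $\Ic$. See \cite{Je03} for these
notions.
\qed
\end{notation}

We shall use the following theorem of Shelah (\cite{Sh82}; see also
Chapter~23 in \cite{Je03}).

\begin{theorem}\label{shelah}
Let $\tau$ be an infinite cardinal and let $\Ic$ be a normal
$\tau^{++}$-saturated ideal on $\tau^+$. If $\nu\le\tau$ is an infinite regular
cardinal and $\nu\ne{\rm cf}\,\tau$, then
$\{\alpha<\tau^+\mid{\rm cf}\,\alpha=\nu\}\in\Ic$.
\end{theorem}

In particular, every normal $\kappa^+$-saturated ideal on $\kappa$
contains~$S$.

\begin{lemma}\label{cover}
For each $\alpha<\kappa$ let $\mu_\alpha$ be a finite, nonnegative, finitely
additive measure on the power set of $\kappa$, with
$\mu_\alpha(\{\alpha\})=0$. Call a set $A\subseteq\kappa$ \emph{free} if
$\mu_\alpha(A)=0$ for all $\alpha\in A$. Then there exist free sets $A_\xi$
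$(\xi<\kappa)$ and a club $C$ such that
$S\cap C\subseteq\nabla_\xi A_\xi$.
\end{lemma}

\begin{proof}
Let $\Ic$ be the family of all $B\subseteq\kappa$ for which there are free sets
$A_\xi$ and a club $C$ with $B\cap S\cap C\subseteq\nabla_\xi A_\xi$. We assume
that $\kappa\notin\Ic$ and reach a contradiction in three stages.

$1^\circ$ The family $\Ic$ is closed under taking subsets and under adjoining
nonstationary sets, and it contains $\kappa\setminus S$ and all free sets. To
check that it is closed under diagonal unions, let $B_\eta\in\Ic$ be witnessed
by $(A_{\eta,\xi})_{\xi<\kappa}$ and $C_\eta$, for $\eta<\kappa$. Fix a
bijection $\pi\colon\kappa\times\kappa\to\kappa$ and put
$A_{\pi(\eta,\xi)}=A_{\eta,\xi}$. The ordinals that are closed under $\pi$ and
lie in the diagonal intersection of the $C_\eta$ form a club $C$, and
$(\nabla_\eta B_\eta)\cap S\cap C\subseteq\nabla_\xi A_\xi$. A union of fewer
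than $\kappa$ sets differs from their diagonal union by a bounded set, so $\Ic$
is closed under these unions too. Thus $\Ic$ is a normal ideal and
$S\notin\Ic$.

$2^\circ$ By Theorem~\ref{shelah} there are sets $B_\eta\notin\Ic$
($\eta<\kappa^+$) whose pairwise intersections are in $\Ic$. For $\eta>0$
choose a surjection $\sigma_\eta\colon\kappa\to\eta$ and put
$$
B'_\eta=B_\eta\setminus\nabla_\xi\bigl(B_\eta\cap B_{\sigma_\eta(\xi)}\bigr).
$$
Then $B'_\eta\notin\Ic$ and $B'_\eta\cap B_{\sigma_\eta(\xi)}\subseteq\xi+1$.
Hence the sets $B'_\eta$ have bounded pairwise intersections.

For each $\alpha$, the nondecreasing function
$\delta\mapsto\mu_\alpha([0,\delta))$ on $\kappa$ is constant from some
$\delta_\alpha<\kappa$ on. The measure
$\nu_\alpha(A)=\mu_\alpha(A\cap[\delta_\alpha,\kappa))$ therefore vanishes on
bounded sets, and so it is positive on only countably many of the sets
$B'_\eta$. There are $\kappa$ measures and $\kappa^+$ sets. Consequently one of
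these sets, say $B$, satisfies
$$
B\notin\Ic\qquad\text{and}\qquad(\forall\alpha<\kappa)\quad\nu_\alpha(B)=0.
$$

$3^\circ$ Let $C$ be the club of all $\beta$ such that
$\delta_\alpha\le\beta$ whenever $\alpha<\beta$. Since
$\mu_\alpha(\{\alpha\})=0$, we get
\begin{equation}\label{upper}
(\forall\alpha<\kappa)\quad
\mu_\alpha\bigl(B\cap C\cap[\alpha,\kappa)\bigr)\le\nu_\alpha(B)=0.
\end{equation}
Define $c\colon B\cap C\to\omega_1$ recursively, choosing $c(\alpha)$ so that
$$
\mu_\alpha\bigl(\{\beta\in B\cap C\mid\beta<\alpha,\ c(\beta)=c(\alpha)\}\bigr)=0.
$$
This is possible because only countably many members of a disjoint family
have positive $\mu_\alpha$-measure. By \eqref{upper}, each fiber of $c$ is
free. Thus $B\cap C$ is a union of $\omega_1$ free sets, whence $B\in\Ic$. This
is a contradiction.
\end{proof}

\begin{remark}
Lemma~\ref{cover} is a relative of Rosenthal's lemma \cite{Ro70}, which
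extracts one large, approximately free set from a bounded family of measures.
We shall have to apply our lemma transfinitely many times while keeping one
index in all the chosen sets. This is why we need a covering by free sets.
\qed
\end{remark}

\section{Differentiable functions on $\ell^\infty(\Gamma)$}\label{functions}

In this section a real function $g$ on a Banach space is called
\emph{differentiable} if it is continuous and G\^ateaux differentiable. Thus
at every point $u$ there is a bounded linear functional $g'(u)$ with
$g(u+tv)=g(u)+tg'(u)v+o(t)$ for each vector $v$. We write $\1_A$ for the
characteristic function of $A$, and $e_\alpha=\1_{\{\alpha\}}$. For
$\varphi\in\ell^\infty(\kappa)^*$ we denote by $|\varphi|$ the total variation
of the finitely additive measure $A\mapsto\varphi(\1_A)$.

The next proof uses small steps in directions annihilated by the derivative,
as in the classical proofs that bump functions do not exist (\cite{Ku54},
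\cite{BF66}, \cite{LW72}), organized by an ordering of Bishop-Phelps type
\cite{BP63}. Here two points are moved simultaneously, starting from $0$ and
from $e_\alpha$, until they meet.

\begin{theorem}\label{rigid}
For every differentiable function $g\colon\ell^\infty(\kappa)\to\R$ there is a
club $C$ such that $g(e_\alpha)=g(0)$ for all $\alpha\in S\cap C$.
\end{theorem}

\begin{proof}
For $u\in\ell^\infty(\kappa)$ let $u^{[\alpha]}=u+(1-u_\alpha)e_\alpha$ be the
vector obtained by changing the coordinate $u_\alpha$ to~$1$.

$1^\circ$ \emph{Choice of directions.} For each $u$ apply Lemma~\ref{cover} to
the measures
$$
\mu_\alpha(A)=\bigl(|g'(u)|+|g'(u^{[\alpha]})|\bigr)(A\setminus\{\alpha\}).
$$
We obtain sets $A(u,\xi)$ for $\xi<\kappa$, and a club $C(u)$. There are only
countably many $\alpha$ with $g'(u)e_\alpha\ne0$, and by deleting an initial
segment we arrange that none of them is in $C(u)$. Then for every
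$\alpha\in S\cap C(u)$ there exists $\xi<\alpha$ such that the set $A=A(u,\xi)$
satisfies
\begin{equation}\label{direction}
\alpha\in A,\qquad g'(u)\1_A=0,\qquad
g'(u^{[\alpha]})\1_{A\setminus\{\alpha\}}=0.
\end{equation}

$2^\circ$ \emph{Choice of the club.} For $\delta<\kappa$ let $P_\delta$ be the
smallest norm-closed subset of $\ell^\infty(\kappa)$ that contains $0$ and is
invariant under the maps
$$
u\mapsto u+t\1_{A(u,\xi)}\qquad(t\in\R,\ \xi<\delta).
$$
We have $|P_\delta|\le\lambda$. Indeed, start from $\{0\}$ and repeat
$\omega_1$ times the operation of adjoining all images under these maps and
then taking the closure, with unions at limit stages. Every stage has
cardinality at most $\lambda^{\aleph_0}=\lambda$, and the union of all stages
is closed and invariant. Therefore $C_\delta=\bigcap_{u\in P_\delta}C(u)$ is a
club. Let $C$ be the diagonal intersection of the clubs $C_\delta$.

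Fix $\alpha\in S\cap C$ and put $P=\bigcup_{\delta<\alpha}P_\delta$. This union
is increasing and ${\rm cf}\,\alpha=\omega_1$, so $P$ is closed. Moreover
$\alpha\in C(u)$ for all $u\in P$. Hence for every $u\in P$ there is a set $A$
satisfying \eqref{direction} such that $u+t\1_A\in P$ for all $t\in\R$.
Consider the continuous function
$$
F(u)=g(u^{[\alpha]})-g(u).
$$
Since $(u+t\1_A)^{[\alpha]}=u^{[\alpha]}+t\1_{A\setminus\{\alpha\}}$, it follows
from \eqref{direction} that
\begin{equation}\label{flat}
F(u+t\1_A)-F(u)=o(t)\quad\text{as }t\to0.
\end{equation}

$3^\circ$ \emph{The two points meet.} Let $\varepsilon>0$ and define a partial
order on $P$ by
$$
u\preceq v\iff\Vert v-u\Vert\le v_\alpha-u_\alpha\ \text{ and }\
|F(v)-F(u)|\le\varepsilon(v_\alpha-u_\alpha).
$$
Let $Q=\{u\in P\mid 0\preceq u,\ u_\alpha\le1\}$. Along a nonempty chain in $Q$
the coordinate $u_\alpha$ is increasing and bounded, so the chain is a Cauchy
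net. Its limit is an upper bound in $Q$, because $Q$ and the relation
$\preceq$ are closed. By Zorn's lemma $Q$ has a maximal element $u$.

If $u_\alpha<1$, take $A$ as in stage~$2^\circ$ and let $v=u+t\1_A$ with $t>0$.
Then $\Vert v-u\Vert=t=v_\alpha-u_\alpha$, and \eqref{flat} shows that
$u\preceq v$ and $v\in Q$ when $t$ is small. This contradicts maximality.
Hence $u_\alpha=1$, which means that $u^{[\alpha]}=u$ and $F(u)=0$. Now
$0\preceq u$ gives $|F(0)|\le\varepsilon$. As $\varepsilon$ is arbitrary and
$F(0)=g(e_\alpha)-g(0)$, the theorem is proved.
\end{proof}

\begin{corollary}\label{few}
Let $\Gamma$ be any set and let $g\colon\ell^\infty(\Gamma)\to\R$ be
differentiable. Then there is a set $\Sigma\subseteq\Gamma$ with
$|\Sigma|\le\lambda$ such that $g(w)=g(0)$ whenever the support of $w$ is
countable and disjoint from~$\Sigma$.
\end{corollary}

\begin{proof}
Otherwise we can choose recursively vectors $w_\alpha$ ($\alpha<\kappa$) with
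pairwise disjoint countable supports and $g(w_\alpha)\ne g(0)$. After passing
to a subfamily of cardinality $\kappa$ and reindexing, we may assume that
their norms are bounded. The pointwise sum $Tu=\sum_\alpha u_\alpha w_\alpha$
then defines a bounded linear map
$T\colon\ell^\infty(\kappa)\to\ell^\infty(\Gamma)$. Since $S$ is stationary,
the function $g\circ T$ contradicts Theorem~\ref{rigid}.
\end{proof}

\begin{remark}
A result of H\'ajek \cite{Hk98} in a similar spirit says that a function on
$c_0$ with locally uniformly continuous derivative has a locally compact
derivative. Theorem~\ref{rigid} is of a global nature, and its analogue for
$c_0(\kappa)$ is false, since that space has smooth bump functions
\cite{BF66}.
\qed
\end{remark}

\section{Diagonal limits of smooth maps}\label{limits}

\begin{notation}\label{gamma}
From now on $\Gamma$ is a set of cardinality $\kappa^+=\cg^{+++}$. A subset of
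$\Gamma$ is \emph{small} if it has at most $\kappa$ elements, and \emph{large}
otherwise. We fix an ultrafilter $\Uc$ on $\Gamma$ that contains the
complements of the small sets. All members of $\Uc$ are large.
\qed
\end{notation}

The following lemma transfers information from countably many of the points
$e_\alpha$ to a single point. Its combinatorial part is an elementary variant
of Hajnal's free set theorem \cite{Ha61}.

\begin{lemma}\label{select}
For every integer $n\ge1$ let $\Gamma_n\subseteq\Gamma$ be large, and for every
$\alpha\in\Gamma_n$ let $g_{n,\alpha}\colon\ell^\infty(\Gamma)\to\R$ be smooth.
Then there exist distinct indices $\alpha_n\in\Gamma_n$ and a vector
$w\in\ell^\infty(\Gamma)$ such that
$$
(\forall n\ge1)\quad g_{n,\alpha_n}(w)=g_{n,\alpha_n}(e_{\alpha_n}).
$$
\end{lemma}

\begin{proof}
Let $\Sigma(n,\alpha)$ be the set provided by Corollary~\ref{few} for the
function $g_{n,\alpha}(e_\alpha+\cdot)$. It suffices to find distinct
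$\alpha_n\in\Gamma_n$ with $\alpha_j\notin\Sigma(n,\alpha_n)$ whenever $j\ne n$.
Then the characteristic function $w$ of $\{\alpha_1,\alpha_2,\dots\}$ has the
required property.

We choose the indices by induction. Assume that $\alpha_1,\dots,\alpha_{k-1}$
have been chosen, and that the sets $\Gamma_n$ with $n\ge k$ have been replaced
by large subsets so that
\begin{equation}\label{compatible}
\gamma\ne\alpha_j,\qquad\gamma\notin\Sigma(j,\alpha_j),\qquad
\alpha_j\notin\Sigma(n,\gamma)
\end{equation}
for $j<k\le n$ and $\gamma\in\Gamma_n$. For $n>k$ let $R_n$ be the set of those
$\beta\in\Gamma$ for which
$\{\gamma\in\Gamma_n\mid\beta\notin\Sigma(n,\gamma)\}$ is small. We claim that
$|R_n|\le\lambda$. Otherwise pick $\kappa$ elements of $R_n$. A union of
$\kappa$ small sets is small, so for some $\gamma\in\Gamma_n$ all these elements
lie in $\Sigma(n,\gamma)$. This contradicts $|\Sigma(n,\gamma)|\le\lambda$.

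Choose $\alpha_k\in\Gamma_k\setminus\bigcup_{n>k}R_n$. For each $n>k$ the set of
$\gamma\in\Gamma_n$ satisfying \eqref{compatible} with $j=k$ is large, and we
replace $\Gamma_n$ by that set. This completes the induction.
\end{proof}

\begin{theorem}\label{diagonal}
Let $M$ be a Banach manifold. For every smooth map
$s=(s_\alpha)_{\alpha\in\Gamma}\colon M\times\ell^\infty(\Gamma)\to
\ell^\infty(\Gamma)$ the limit
$$
(\Lambda s)(m)=\lim_{\alpha\to\Uc}s_\alpha(m,e_\alpha)
$$
is finite for all $m\in M$. The linear operator $\Lambda$ has the following
properties:
\begin{itemize}
\item[{\rm(a)}] $\Lambda s\in\Ci(M)$, and $Y(\Lambda s)=\Lambda(Ys)$ for every
smooth vector field $Y$ on $M$, where $Y$ acts on $s$ in the first variable.
\item[{\rm(b)}] $\Lambda(Fs)=F(\cdot,0)\,\Lambda s$ for every
$F\in\Ci(M\times\ell^\infty(\Gamma))$.
\item[{\rm(c)}] If $s$ takes its values in $c_0(\Gamma)$, then $\Lambda s=0$.
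\end{itemize}
\end{theorem}

\begin{proof}
By using a chart we may assume that $M$ is open in a Banach space. Put
$\phi_\alpha(m)=s_\alpha(m,e_\alpha)$. We first show that for every $m_0\in M$
and $k\ge0$ there is an integer $n\ge1$ such that, for all $\alpha$ outside a
small set,
\begin{equation}\label{bound}
\Vert\phi_\alpha^{(k)}(m)\Vert\le n\quad
\text{whenever }m\in M\text{ and }\Vert m-m_0\Vert\le1/n.
\end{equation}
Suppose, on the contrary, that for every $n$ the set $\Gamma_n$ of indices
violating \eqref{bound} is large. For $\alpha\in\Gamma_n$ choose
$m_{n,\alpha}\in M$ within distance $1/n$ of $m_0$, and a $k$-tuple
$v_{n,\alpha}$ of unit vectors, such that the smooth function
$$
g_{n,\alpha}(x)=\partial_m^ks_\alpha(m_{n,\alpha},x)(v_{n,\alpha})
$$
satisfies $|g_{n,\alpha}(e_\alpha)|>n$. Lemma~\ref{select} gives indices
$\alpha_n$ and one vector $w$ with
$\Vert\partial_m^ks(m_{n,\alpha_n},w)\Vert>n$ for all $n$. Since
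$m_{n,\alpha_n}\to m_0$, this contradicts the continuity of $\partial_m^ks$ at
$(m_0,w)$.

(a) By \eqref{bound}, for all $m\in M$ and $k\ge0$ the formula
$$
L_k(m)(v_1,\dots,v_k)=\lim_{\alpha\to\Uc}\phi_\alpha^{(k)}(m)(v_1,\dots,v_k)
$$
defines a bounded $k$-linear form. In particular $\Lambda s=L_0$ is finite.
Given $m_0$ and $k$, apply \eqref{bound} to the derivatives of order $k+2$.
For all sufficiently small $v$ and all $\alpha$ outside a small set, Taylor's
formula yields
$$
\Vert\phi_\alpha^{(k)}(m_0+v)-\phi_\alpha^{(k)}(m_0)
-\phi_\alpha^{(k+1)}(m_0)(v,\cdot)\Vert\le\tfrac n2\Vert v\Vert^2.
$$
Evaluating on unit vectors and taking limits along $\Uc$, we obtain the same
inequality for $L_k$ and $L_{k+1}$. Hence each $L_k$ is Fr\'echet
differentiable with derivative $L_{k+1}$. Thus $\Lambda s$ is smooth, and the
equality $(\Lambda s)'=L_1$ gives $Y(\Lambda s)=\Lambda(Ys)$.

(b) For fixed $m$, Corollary~\ref{few} shows that $F(m,e_\alpha)=F(m,0)$ for
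all $\alpha$ outside a small set.

(c) If $(\Lambda s)(m)\ne0$, then the set
$\{\alpha\mid|s_\alpha(m,e_\alpha)|>\varepsilon\}$ is large for some
$\varepsilon>0$. Apply Lemma~\ref{select} with every $\Gamma_n$ equal to this
set and with $g_{n,\alpha}=s_\alpha(m,\cdot)$. We get a vector $w$ such that
$|s_\alpha(m,w)|>\varepsilon$ for infinitely many $\alpha$, and so
$s(m,w)\notin c_0(\Gamma)$.
\end{proof}

\section{Non-localizable Poisson brackets}\label{poisson}

We now construct the brackets. It takes no more effort to do so on an
arbitrary Banach-Lie group. Recall that $(b_\alpha)_{\alpha\in\Gamma}$ is the
standard orthonormal basis of $\ell^2(\Gamma)$.

\begin{proposition}\label{group}
Let $G$ be a Banach-Lie group and let
$\vartheta\colon\ell^\infty(\Gamma)\times\ell^2(\Gamma)\to G$ be a smooth map
such that $\vartheta(0,0)$ is the identity element. For $X$ in the Lie algebra
of $G$, $f\in\Ci(G)$ and $u\in G$ put
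$$
(Df)(u)=\lim_{\alpha\to\Uc}\frac{d^2}{dt^2}\Big|_{t=0}
f\bigl(u\,\vartheta(e_\alpha,tb_\alpha)\bigr),\qquad
(\partial_Xf)(u)=\frac{d}{dt}\Big|_{t=0}f(\exp(tX)u).
$$
Then the following assertions hold:
\begin{itemize}
\item[{\rm(a)}] $D$ is a derivation of $\Ci(G)$ that commutes with left
translations and with~$\partial_X$.
\item[{\rm(b)}] The formula
$\{h,f\}=\partial_Xh\cdot Df-Dh\cdot\partial_Xf$ defines a Poisson bracket
on~$G$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $\tilde f(u,x,y)=f(u\,\vartheta(x,y))$ and define three maps on
$G\times\ell^\infty(\Gamma)$ by
$$
\begin{aligned}
f_0(u,x)&=\tilde f(u,x,0),\\
f_1(u,x)&=\bigl(\partial_y\tilde f(u,x,0)b_\alpha\bigr)_{\alpha\in\Gamma},\\
f_2(u,x)&=\bigl(\partial_y^2\tilde f(u,x,0)(b_\alpha,b_\alpha)\bigr)_{\alpha\in\Gamma}.
\end{aligned}
$$
The maps $f_1$ and $f_2$ are obtained by composing derivatives of $\tilde f$
with bounded linear operators. They are therefore smooth, with values in
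$\ell^2(\Gamma)\subseteq c_0(\Gamma)$ and in $\ell^\infty(\Gamma)$,
respectively. We have $Df=\Lambda f_2$, which is smooth by
Theorem~\ref{diagonal}(a). For $f,h\in\Ci(G)$, with products taken
coordinatewise,
$$
(fh)_2=f_0h_2+2f_1h_1+h_0f_2.
$$
The middle term is annihilated by $\Lambda$, according to
Theorem~\ref{diagonal}(c). Since $f_0(\cdot,0)=f$ and $h_0(\cdot,0)=h$,
Theorem~\ref{diagonal}(b) gives $D(fh)=f\,Dh+h\,Df$.

It is clear from its definition that $D$ commutes with left translations.
Left and right translations commute, so $(\partial_Xf)_2=\partial_X(f_2)$.
Hence $D\partial_X=\partial_XD$ by Theorem~\ref{diagonal}(a).

(b) We argue as in \cite{BGT18}. Skew-symmetry and the Leibniz rule are clear.
Because $D$ and $\partial_X$ are commuting derivations, the Jacobi identity
expands into the same polynomial identity in first and second derivatives as
for the canonical bracket on~$\R^2$.
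\end{proof}

Here is our main result.

\begin{theorem}\label{main}
Let $|\Gamma|=\cg^{+++}$ and let $E$ be a Banach space that has a complemented
subspace isomorphic to $\ell^\infty(\Gamma)\oplus\ell^2(\Gamma)$. Then there
exist a translation invariant Poisson bracket on $\Ci(E)$, functions
$h\in E^*$ and $f\in\Ci(E)$, and an open neighborhood $V$ of $0$ such that
$$
f|_V=0\qquad\text{and}\qquad\{h,f\}|_V=1.
$$
In particular this bracket is neither local nor localizable.
\end{theorem}

\begin{proof}
Write $E=\ell^\infty(\Gamma)\oplus\ell^2(\Gamma)\oplus Z$ and pick $X\in E$ and
$h\in E^*$ with $h(X)=1$. Apply Proposition~\ref{group} to the additive group
of $E$ and the map $\vartheta(x,y)=(x,y,0)$. The derivation $D$ is then given
by \eqref{formula}. The bracket is translation invariant, since both $D$ and
$\partial_X$ are.

Fix a smooth function $\chi\colon\R\to\R$ with $\chi=0$ on $(-\infty,1/3]$ and
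$\chi=1$ on $[2/3,\infty)$. All its derivatives are bounded, so by Taylor's
formula $x\mapsto(\chi(x_\alpha))_{\alpha\in\Gamma}$ is a smooth map of
$\ell^\infty(\Gamma)$ into itself. Composing with a bounded trilinear form, we
see that
$$
f(x,y,z)=\frac12\sum_{\alpha\in\Gamma}\chi(x_\alpha)\,y_\alpha^2
$$
is smooth on $E$. It vanishes on $V=\{(x,y,z)\mid\Vert x\Vert_\infty<1/3\}$,
and hence so does $\partial_Xf$. On the other hand,
$$
(Df)(x,y,z)=\lim_{\alpha\to\Uc}\chi(x_\alpha+1),
$$
and this equals $1$ on $V$. As $\partial_Xh=1$, we get $\{h,f\}=1$ on $V$.
\end{proof}

\begin{remark}
By translation invariance, locality fails at every point of $E$. The
pathology is visible even on polynomials. For $k\ge0$, the continuous
polynomial $p_k(x,y,z)=\frac12\sum_\alpha x_\alpha^ky_\alpha^2$ is homogeneous
of degree $k+2$, and yet $\{h,p_k\}(0)=1$. So no finite jet of a polynomial $p$
at the origin determines $\{h,p\}(0)$.
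\qed
\end{remark}

\begin{remark}
By Example~\ref{separable}, the space in Theorem~\ref{main} cannot be replaced
by a separable one. We make no claim that the cardinal $\cg^{+++}$ is optimal.
\qed
\end{remark}

\section{Applications and further examples}\label{examples}

\medskip
1) {\bf Operator algebras and their unitary groups}

Let $\Hc$ be a complex Hilbert space. We regard $\Bc(\Hc)$ as a real Banach
space and its unitary group $\U(\Hc)$ as a Banach-Lie group in the norm
topology.

\begin{corollary}\label{operators}
If $\dim\Hc\ge\cg^{+++}$, then the following assertions hold:
\begin{itemize}
\item[{\rm(a)}] $\Bc(\Hc)$ carries a non-local, translation invariant Poisson
bracket.
\item[{\rm(b)}] $\U(\Hc)$ carries a non-local, left invariant Poisson bracket.
\end{itemize}
\end{corollary}

\begin{proof}
Choose an orthonormal family consisting of vectors $\xi_\alpha$
($\alpha\in\Gamma$) and one more vector $\zeta$. For
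$x\in\ell^\infty(\Gamma)$ and $y\in\ell^2(\Gamma)$ define the operators
$$
a(x)=\sum_\alpha x_\alpha(\,\cdot\mid\xi_\alpha)\xi_\alpha,\qquad
c(y)=(\,\cdot\mid\zeta)\sum_\alpha y_\alpha\xi_\alpha,
$$
where the first sum converges strongly.

(a) The bounded linear map $(x,y)\mapsto a(x)+c(y)$ has the bounded left
inverse
$T\mapsto\bigl(({\rm Re}(T\xi_\alpha\mid\xi_\alpha))_\alpha,
({\rm Re}(T\zeta\mid\xi_\alpha))_\alpha\bigr)$, so Theorem~\ref{main} applies.

(b) Use Proposition~\ref{group} with $X=\ie\1$ and
$$
\vartheta(x,y)=\exp(\ie\pi a(x))\exp(c(y)-c(y)^*).
$$
The bracket is left invariant because $\exp(tX)$ is central. With $\chi$ as in
the proof of Theorem~\ref{main}, consider the smooth functions
$$
h(u)={\rm Im}(u\zeta\mid\zeta),\qquad
f(u)=\frac12\sum_\alpha\chi\bigl(-{\rm Re}(u\xi_\alpha\mid\xi_\alpha)\bigr)\,
|(u\zeta\mid\xi_\alpha)|^2.
$$
Then $f(u)=0$ whenever $\Vert u-\1\Vert<1$, and $(\partial_Xh)(\1)=1$. The
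operator $u=\vartheta(e_\alpha,tb_\alpha)$ satisfies
$u\zeta=(\cos t)\zeta-(\sin t)\xi_\alpha$ and
$(u\xi_\alpha\mid\xi_\alpha)=-\cos t$, so that
$f(u)=\frac12\chi(\cos t)\sin^2t$. It follows that
$\{h,f\}(\1)=(Df)(\1)=1$.
\end{proof}

\medskip
2) {\bf Banach-Lie algebroids}

Let $\mathcal A\to M$ be a Banach vector bundle with a bundle morphism
$\rho\colon\mathcal A\to TM$, the anchor. A \emph{Lie algebroid bracket} is a
Lie bracket on the global smooth sections of $\mathcal A$ for which $\rho$
induces a Lie algebra homomorphism and
$[\sigma,f\sigma']=f[\sigma,\sigma']+(\rho(\sigma)f)\sigma'$ for all
$f\in\Ci(M)$. Localizability is defined as for Poisson brackets; see
\cite{CP12} and \cite{GJ25}. An example in \cite{Sa26} shows that a
localizable bracket need not be given by the usual formula in a
trivialization. Theorem~\ref{diagonal} shows that localizability itself can
fail.

\begin{corollary}\label{algebroid}
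The trivial bundle over $M=\ell^\infty(\Gamma)$ with fiber
$\ell^\infty(\Gamma)\oplus\R\oplus\R$ and zero anchor carries a Lie algebroid
bracket that is not localizable.
\end{corollary}

\begin{proof}
For a smooth map $s\colon M\to\ell^\infty(\Gamma)$ put
$(Ls)(m)=\lim_{\alpha\to\Uc}s_\alpha(m+e_\alpha)$. Parts (a) and (b) of
Theorem~\ref{diagonal}, applied to $(m,x)\mapsto s(m+x)$, show that
$Ls\in\Ci(M)$ and that $L$ is $\Ci(M)$-linear. Define
$$
[(s,p,q),(s',p',q')]=(0,\,0,\,p\,Ls'-p'\,Ls).
$$
This operation is skew-symmetric and $\Ci(M)$-bilinear, and all double
brackets vanish. Hence it is a Lie algebroid bracket with zero anchor. Let
$s(m)=(\chi(m_\alpha))_{\alpha\in\Gamma}$. On the ball $\Vert m\Vert<1/3$ the
section $(s,0,0)$ vanishes, whereas $[(0,1,0),(s,0,0)]=(0,0,1)$.
\end{proof}

\end{document}
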